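# A club of failures of SCH and weak square, without Radin forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Neria, Lambie-Hanson and Unger showed that if $\kappa$ is supercompact and there is a weakly inaccessible cardinal above it, then in some forcing extension $\kappa$ is inaccessible and both SCH and weak square fail on a club of singular cardinals below $\kappa$. We give a short proof from the same hypothesis. We build the model as an inner model, using one linear iteration of ultrapowers, and show by a Vopěnka-style argument that it is a generic extension of the last iterate. No Prikry property is proved or quoted.

## 1. Introduction

For singular $\nu$, the *approachability property* $\mathrm{AP}_\nu$ says that there are a sequence $\langle z_\xi:\xi<\nu^+\rangle$ of bounded subsets of $\nu^+$ and a club $C\subseteq\nu^+$ with the following property. Every $\delta\in C$ has a cofinal subset of order type $\operatorname{cf}\delta$ whose proper initial segments all lie in $\{z_\xi:\xi<\delta\}$. It is standard that $\square^*_\nu$ implies $\mathrm{AP}_\nu$ (see [6]).

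Call $\nu$ **good** if it is a singular strong limit cardinal, $2^\nu>\nu^+$, and $\mathrm{AP}_\nu$ fails. Thus SCH and $\square^*_\nu$ both fail at every good $\nu$.

**Theorem.** *Let $\kappa$ be supercompact and let $\theta>\kappa$ be weakly inaccessible. There is a forcing extension in which $\kappa$ is inaccessible and some club subset of $\kappa$ consists of good cardinals.*

### Previous results

Gitik and Sharon [9] obtained one good cardinal of cofinality $\omega$, and Sinapova [17] obtained one of any prescribed cofinality. The Theorem is due to Ben-Neria, Lambie-Hanson and Unger [3], who introduced diagonal supercompact Radin forcing to prove it. They state it for weak square, but their proof also gives the failure of approachability.

I know of no other proof from this hypothesis. Gitik [7] found a second route to the joint failure of AP and SCH, using overlapping extenders. It needs a supercompact cardinal below the singular cardinals concerned, which our hypothesis does not supply. Gitik and Jirattikansakul [8] give another Radin-type forcing for the failure of SCH on a club.

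### What is new

The proof is new. We define a linear iteration $V=M_0\supseteq M_1\supseteq\dots\supseteq M_\Omega$ and adjoin to $M_\Omega$ a set recording part of the iteration maps. For every successor $k$, the resulting model $N$ is contained in a small generic extension of $M_k$. This inclusion replaces the forcing combinatorics of [3]:

| Task | In [3] | Here |
|---|---|---|
| Large cardinal input | Measures with reflected coherence properties | Each extender is chosen strong enough |
| Control of small sets | Diagonal intersections, factorization, Prikry property | The inclusion itself |
| Regularity of $\kappa$ | Capturing dense sets by sequences of fat trees | One cofinality computed in $M_k$ |

In return, we get no combinatorial description of the forcing. We also do not determine exactly where weak square holds before the final club is added, as [3] does. The Theorem needs neither.

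### Sources of the ideas

The pattern of collapsed cardinals and the final use of a fat set come from [3]. The study of Prikry extensions through iterated ultrapowers goes back to Bukovský [4] and Dehornoy [5]; see also [2] and [14].

The closest precedent is Hayut [10]. He derives the Gitik–Sharon theorem from an iteration of length $\omega$ and an abstract genericity theorem, and he also treats ordinary Radin forcing with $o(\kappa)<\kappa^+$. We borrow his method of preserving cardinals by comparing cofinalities.

Our posets of infinitary formulas descend from arguments of Vopěnka and Bukovský, and are close to Schindler's forcing for direct limit systems (see [15, §2]). Lemma 1 adapts Shelah's argument against approachability above a supercompact cardinal [16], as does [3].

### Quoted results

Besides basic facts on forcing and extenders [11, 12], we use the following. In (F1)–(F3), $\kappa$ is supercompact.

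- **(F1)** (Laver [13].) A forcing of size $\kappa$ makes the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing.
- **(F2)** (Solovay; see [11].) $\mu^{<\kappa}=\mu$ for every regular $\mu\ge\kappa$.
- **(F3)** (Lévy–Solovay; see [11].) If $g$ is generic for a poset in $V_\kappa$, then $\kappa$ is supercompact in $V[g]$, and cardinals and cofinalities $\geq\kappa$ are preserved. Every elementary embedding $j:V\to M\subseteq V$ with critical point $\kappa$ extends to $j:V[g]\to M[g]$.
- **(F4)** (Abraham–Shelah [1, Theorem 1].) Let $\kappa$ be inaccessible. Suppose $S\subseteq\kappa$ is *fat*: for every club $D\subseteq\kappa$ and every $\eta<\kappa$, the set $S\cap D$ has a closed subset of order type $\eta+1$. Then some forcing adds a club of $\kappa$ contained in $S$ and adds no sequences of ordinals of length $<\kappa$.

Apply (F1), and then add $\theta$ Cohen subsets of $\kappa$. Both steps are $\kappa^+$-c.c., so $\theta$ stays weakly inaccessible. **We therefore assume from now on that $2^\kappa\ge\theta$.**

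## 2. A criterion for the failure of approachability

An increasing map $j$ is *continuous at* a limit ordinal $\delta$ if $j(\delta)=\sup j[\delta]$. An elementary embedding with critical point $\kappa$ is continuous at all limit ordinals of cofinality $<\kappa$, and satisfies $j(a)=j[a]$ when $|a|<\kappa$.

An *$\omega$-club* is an unbounded set closed under suprema of increasing $\omega$-sequences. Interleaving two $\omega$-sequences gives the following for any such embedding $j$:

$(\dagger)$ If $\operatorname{cf}\delta>\omega$, the $j$-preimage of an $\omega$-club in $\sup j[\delta]$ is an $\omega$-club in $\delta$.

**Lemma 1.** *Let $\kappa$ be supercompact and let $\lambda$ be a cardinal with $\operatorname{cf}\lambda<\kappa<\lambda$. Let $j:V\to M$ have critical point $\kappa$ and be continuous at $\lambda^+$. Let $N$ be an inner model of ZFC containing $j(x)$ for every $x\in V_{\lambda^{++}}$. Suppose that, in $N$, $\nu$ is a singular strong limit cardinal whose successor is the ordinal $j(\lambda^+)$. Then $\mathrm{AP}_\nu$ fails in $N$.*

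*Proof.* Suppose $\vec z$ and $C$ witness $\mathrm{AP}_\nu$ in $N$. In $N$, for $\gamma<\nu^+$, put
$$Z_\gamma=\bigcup\{\mathcal P(\overline{z_\xi}):\xi<\gamma,\ |z_\xi|<\nu\},$$
where the bar denotes closure. Since $\nu$ is a strong limit, $|Z_\gamma|\le\nu$ in $N$. In $V$, let $\mu=\operatorname{cf}\lambda$ and define a $\subseteq$-increasing sequence by
$$F_\gamma=\{a\in[\lambda^+]^\mu: j(a)\in Z_{j(\gamma)}\}\qquad(\gamma<\lambda^+).$$

*Step 1: $|F_\gamma|\le\lambda$.* Otherwise let $s:\lambda^+\to F_\gamma$ be injective. Then $j(s)\in N$ is injective, so $\{\zeta:j(s)(\zeta)\in Z_{j(\gamma)}\}$ has size at most $\nu$ in $N$. But this set includes $j[\lambda^+]$, which is cofinal in $(\nu^+)^N$.

*Step 2.* The set $C'=j^{-1}[C]$ is unbounded in $\lambda^+$ by $(\dagger)$. We claim that every limit point $\delta<\lambda^+$ of $C'$ with $\omega<\operatorname{cf}\delta<\kappa$ has an $\omega$-club subset $d$ such that
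$$\forall\beta<\delta\ \ \exists\gamma<\delta\quad [d\cap\beta]^\mu\subseteq F_\gamma .$$

Indeed, $j(\delta)=\sup j[\delta]\in C$. Let $c\in N$ be a cofinal subset of $j(\delta)$ as in the definition of $\mathrm{AP}_\nu$. Its order type is below $\nu$, since $\nu$ is singular in $N$. By $(\dagger)$, $d=\delta\cap j^{-1}[\overline c]$ is an $\omega$-club in $\delta$.

Given $\beta<\delta$, choose $\gamma<\delta$ and $\xi<j(\gamma)$ with $c\cap j(\beta)=z_\xi$. If $a\in[d\cap\beta]^\mu$, then $j(a)=j[a]$ belongs to $N$ and is a subset of $\overline{z_\xi}$. So $a\in F_\gamma$, proving the claim.

*Step 3.* Let $\pi:V\to M^*$ be a $\lambda^+$-supercompactness embedding for $\kappa$, and let $\delta=\sup\pi[\lambda^+]<\pi(\lambda^+)$. In $M^*$, $\delta$ is a limit point of $\pi(C')$ of cofinality $\lambda^+<\pi(\kappa)$. By elementarity there is $d\subseteq\delta$ as in Step 2 for $\pi(\vec F)$. Since $M^*$ is closed under $\omega$-sequences, $(\dagger)$ shows that $d'=\pi^{-1}[d]$ is unbounded in $\lambda^+$.

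Choose $\beta<\lambda^+$ with $|d'\cap\beta|=\lambda$. Then choose $\gamma<\lambda^+$ with $[d\cap\pi(\beta)]^\mu\subseteq\pi(F_\gamma)$. Every $a\in[d'\cap\beta]^\mu$ satisfies $\pi(a)=\pi[a]\in\pi(F_\gamma)$, so $a\in F_\gamma$. Thus $|F_\gamma|\ge\lambda^{\operatorname{cf}\lambda}>\lambda$, contradicting Step 1. ∎

## 3. The construction

### Extenders

Let $\alpha\ge\kappa$ be an ordinal, and write $\alpha^+$ for $|\alpha|^+$. An *extender of level $\alpha$* is an extender with a well-founded ultrapower $j:V\to M$ such that:

- the critical point of $j$ is $\kappa$;
- $j{\restriction}\alpha\in M$;
- $j$ is continuous at every regular $\mu>\alpha^+$.

**Lemma 2.** *For every $\alpha\ge\kappa$ and every set $x$, there is an extender of level $\alpha$ whose embedding $j$ satisfies $x\in j(V_\kappa)$.*

*Proof.* By supercompactness, take $\pi:V\to M^*$ with critical point $\kappa$ such that $x\in\pi(V_\kappa)$ and $\pi[\alpha]\in\pi(\mathcal P_\kappa\alpha)$. Let $j:V\to M$ be the ultrapower by the $(\kappa,\pi(\alpha^+))$-extender derived from $\pi$ [12, §26]. So $M$ is the transitive collapse of
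$$H=\{\pi(f)(\xi): f:\alpha^+\to V,\ \xi<\pi(\alpha^+)\}\prec M^*,$$
and $j$ is $\pi$ followed by the collapse.

The transitive set $Y=V_\kappa\cup\alpha\cup\mathcal P_\kappa\alpha$ has size at most $\alpha^+$ by (F2). Hence $\pi(Y)\subseteq H$, and the collapse fixes $\pi(Y)$ pointwise. It follows that $j$ has critical point $\kappa$, that $x\in j(V_\kappa)$, and that $j[\alpha]=\pi[\alpha]\in M$. The increasing enumeration of this last set is $j{\restriction}\alpha$.

Finally, let $\mu>\alpha^+$ be regular. Every ordinal below $j(\mu)$ is in the range of $j(f)$ for some $f:\alpha^+\to\mu$, and every such $f$ is bounded. So $j$ is continuous at $\mu$. ∎

### Runs

Let $\kappa\le\alpha\le\beta$, and let $\vec E=\langle E_\gamma:\kappa\le\gamma<\beta\rangle$, where $E_\gamma$ has level $\gamma$. The *run from $\alpha$ to $\beta$* is the linear iteration $\langle M_i,j_{ki}\rangle$ that starts with $E_\alpha$ and always uses the next extender. Precisely, $M_0=V$, direct limits are taken at limit stages, and
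$$\alpha_0=\alpha,\qquad \alpha_i=\sup_{k<i}\,\bigl(j_{ki}(\alpha_k)+1\bigr)\quad(i>0).$$
By induction, $j_{0i}(\kappa)\le\alpha_i\le j_{0i}(\beta)$. If $\alpha_i=j_{0i}(\beta)$, the run stops. Otherwise
$$M_{i+1}=\operatorname{Ult}\bigl(M_i,\ j_{0i}(\vec E)_{\alpha_i}\bigr).$$

The ordinals $j_{ki}(\alpha_k)$ strictly increase with $k\le i$. So the recursion after stage $k$ depends only on $M_k$, $j_{0k}(\vec E)$ and $\alpha_k$. This gives the *tail property*:

**(T)** If $\alpha_k\le\gamma\le j_{0k}(\beta)$, then the run from $\alpha_k$ to $\gamma$, computed in $M_k$, follows the given run from stage $k$ until a stage $i$ with $\alpha_i=j_{ki}(\gamma)$. At all later stages $l$ of the given run, $\alpha_l>j_{kl}(\gamma)$.

In particular, the iteration from stage $k$ on is definable in $M_k$.

**Lemma 3.** *Every run has well-founded models and stops.*

*Proof.* Well-foundedness is Gaifman's argument. Successor steps preserve it by elementarity. Call an ordinal $\xi$ *bad* if some run to $\beta$ reaches a direct limit $M_i$ that is ill-founded below $j_{0i}(\xi)$. If well-foundedness ever fails, take the least bad $\xi$ and a witnessing run. There are $k<i$ and $\zeta<j_{0k}(\xi)$ such that $M_i$ is ill-founded below $j_{ki}(\zeta)$. By (T) and the absoluteness of well-foundedness, $\zeta$ is bad in $M_k$. But the least bad ordinal of $M_k$ is $j_{0k}(\xi)$, a contradiction.

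We prove stopping by induction on $\beta$. Suppose some run to $\beta$ never stops. The induction hypothesis transfers to each $M_k$ by elementarity. So by (T), each $\gamma<j_{0k}(\beta)$ satisfies $j_{kl}(\gamma)<\alpha_l$ for all large $l$. By Replacement there are $k_0<k_1<\cdots$ with
$$j_{k_nk_{n+1}}[\,j_{0k_n}(\beta)\,]\subseteq\alpha_{k_{n+1}}.$$
Let $i=\sup_n k_n$. Every ordinal below $j_{0i}(\beta)$ has a preimage at some stage $k_n$, and so is below $\alpha_i$. Thus the run stops at $i$, a contradiction. ∎

Write $e_{\alpha\beta}$ for the embedding of $V$ into the last model of the run from $\alpha$ to $\beta$. It is uniformly definable from $\alpha$ and $\vec E{\restriction}\beta$.

### Posets

Let $\mathcal L_\beta$ be the class of infinitary propositional formulas built from letters $v_x$, for $x\in\beta\times\beta$, by negation and by disjunction of arbitrary sets of formulas. A set $A\subseteq\beta\times\beta$ is a truth assignment, with $A\models v_x$ iff $x\in A$. Satisfaction is absolute between transitive models of ZFC.

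Given $\vec E{\restriction}\beta$, a *test* is a tuple $(\alpha,\mathbb Q,q,\tau)$ such that:

- $\kappa\le\alpha\le\beta$;
- $\mathbb Q\in V_\kappa$ is a poset and $q\in\mathbb Q$;
- $\tau$ is a nice $\mathbb Q$-name for a subset of $e_{\alpha\beta}(\beta\times\beta)$.

The tests form a set. For $\varphi\in\mathcal L_\beta$, let $\|\varphi\|_\beta$ be the set of tests for which
$$q\Vdash_{\mathbb Q}\ \text{“}\tau\models e_{\alpha\beta}(\varphi)\text{”}.$$

Choose one formula for each nonempty set of the form $\|\varphi\|_\beta$. Let $\mathbb P_\beta$ be the set of chosen formulas, ordered by $\varphi\le\psi$ iff $\|\varphi\|_\beta\subseteq\|\psi\|_\beta$. Define the $\mathbb P_\beta$-name
$$\dot a_\beta=\{(\check x,\varphi):x\in\beta\times\beta,\ \varphi\in\mathbb P_\beta,\ \|\varphi\|_\beta\subseteq\|v_x\|_\beta\}.$$

### The choice of extenders

We now fix $\vec E$ by recursion on $\beta\in[\kappa,\theta]$. Given $\vec E{\restriction}\beta$, form $\mathbb P_\beta$ and $\dot a_\beta$. If $\beta<\theta$, use Lemma 2 to choose $E_\beta$ of level $\beta$ whose embedding $j$ satisfies
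$$(V_\theta,\ \mathbb P_\beta,\ \dot a_\beta)\in j(V_\kappa).\tag{1}$$

## 4. Genericity

From now on, $\langle M_i,j_{ki},\alpha_i:k\le i\le\Omega\rangle$ is the run from $\kappa$ to $\theta$. Put $\kappa_i=j_{0i}(\kappa)$ and $\theta_i=j_{0i}(\theta)$. For $k<\Omega$, (1) gives
$$\kappa_k\le\alpha_k<\theta_k<\kappa_{k+1}.$$
So $j_{ki}$ has critical point $\kappa_k$ for $k<i$, and $\langle\kappa_i:i\le\Omega\rangle$ is increasing and continuous. In particular, $i\le\kappa_i$. Since $\alpha_{k+1}=j_{k,k+1}(\alpha_k)+1$ and $\alpha_\Omega=\theta_\Omega$, the last stage $\Omega$ is a limit ordinal.

For $k<i\le\Omega$ we have
$$V_{\theta_k}^{M_k}\subseteq M_i\subseteq M_k\qquad\text{and}\qquad j_{ki}{\restriction}\alpha_k=j_{k+1,i}(j_{k,k+1}{\restriction}\alpha_k)\in M_i.\tag{2}$$

The *record* of the run up to stage $i$ is
$$A_i=\{(k,j_{ki}(\xi)):k<i,\ \xi<\alpha_k\}\subseteq\alpha_i\times\alpha_i .$$
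Its *$k$-th row* is $j_{ki}[\alpha_k]$. For $k<i$,
$$A_i=\{(l,j_{ki}(\xi)):(l,\xi)\in A_k\}\ \cup\ \{(l,j_{li}(\xi)):k\le l<i,\ \xi<\alpha_l\}.\tag{3}$$

We need three observations. Here "computed" means obtained by an operation that is absolute for transitive models of ZFC.

- **(R1)** $A_i$ is computed from $A_k$ and members of $M_k$. This follows from (3) and (T).
- **(R2)** $A_k$ is computed from $A_i$ and $k$. Indeed, the increasing enumeration of the $k$-th row is $j_{ki}{\restriction}\alpha_k$, and we can pull back the earlier rows along it.
- **(R3)** For limit $i$, the sequences $\langle\kappa_k:k<i\rangle$ and $\langle j_{ki}(\alpha_k):k<i\rangle$ are computed from $A_i$. Indeed, $\kappa_k$ is the least ordinal missing from row $k$, and $j_{ki}(\alpha_k)$ is the largest element of row $k+1$.

For limit $i\le\Omega$, put
$$\mathbb Q_i=j_{0i}(\vec{\mathbb P})_{\alpha_i},\qquad G_i=\{\varphi\in\mathbb Q_i:A_i\models\varphi\}.$$
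Let $\mathbb Q_0$ and $G_0$ be trivial, and let $(\mathbb Q_{i+1},G_{i+1})=(\mathbb Q_i,G_i)$.

**Lemma 4.** *For every $i\le\Omega$, $G_i$ is $\mathbb Q_i$-generic over $M_i$, and $A_i\in M_i[G_i]$. If $i$ is a successor, then $\mathbb Q_i\in V_{\kappa_i}^{M_i}$.*

*Proof.* We use induction on $i$. The case $i=0$ is trivial, since $A_0=\emptyset$.

*Successor case.* Write $i=l+n$, where $l$ is zero or a limit and $0<n<\omega$. By (1), applied in $M_l$, the poset $\mathbb Q_l$ and the name for $A_l$ found in the limit case below lie in $V^{M_{l+1}}_{\kappa_{l+1}}\subseteq V_{\kappa_i}^{M_i}$. (For $l=0$ use the empty name.) Since $M_i\subseteq M_l$, the filter $G_i=G_l$ is generic over $M_i$, and $A_l\in M_i[G_i]$. By (2) and (3), $A_i$ is computed from $A_l$ and finitely many members of $M_i$.

*Limit case.* Write $\|\varphi\|$ for $\|\varphi\|_{\alpha_i}$ as evaluated in $M_i$. The main point is that for every $\varphi\in\mathcal L_{\alpha_i}\cap M_i$,
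$$A_i\models\varphi\quad\Longrightarrow\quad\|\varphi\|\ne\emptyset.\tag{4}$$

To see this, suppose $A_i\models\varphi$. Choose a successor $k<i$ so large that $\varphi=j_{ki}(\bar\varphi)$ and $\alpha_i=j_{ki}(\beta)$ for some $\bar\varphi$ and $\beta$. Then $\alpha_k<\beta$, and by (T), $j_{ki}$ is the map $e_{\alpha_k\beta}$ of $M_k$.

By the induction hypothesis and (R1), $A_i\in M_k[G_k]$, where $\mathbb Q_k\in V_{\kappa_k}^{M_k}$. Take a nice name $\tau\in M_k$ for $A_i$ and a condition $q\in G_k$ forcing $\tau\models\varphi$. Since $\varphi=e_{\alpha_k\beta}(\bar\varphi)$, the test $(\alpha_k,\mathbb Q_k,q,\tau)$ shows that $M_k$ satisfies $\|\bar\varphi\|_\beta\ne\emptyset$. Applying $j_{ki}$ gives (4).

If $\|\varphi\|\subseteq\|\psi\|$, then $\|\varphi\wedge\neg\psi\|=\emptyset$. So (4) yields
$$A_i\models\varphi\ \text{ and }\ \|\varphi\|\subseteq\|\psi\|\quad\Longrightarrow\quad A_i\models\psi.\tag{5}$$
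Thus $G_i$ is upward closed. By (4) and (5), every formula of $M_i$ true of $A_i$ has its chosen representative in $G_i$. Applied to conjunctions, this shows that $G_i$ is a filter. Applied to the letters $v_x$, together with (5), it shows that $G_i$ interprets the name $j_{0i}(\vec{\dot a})_{\alpha_i}$ as $A_i$.

Finally, let $D\in M_i$ be dense in $\mathbb Q_i$. The set $\|\neg\bigvee D\|$ is disjoint from $\|\varphi\|$ for every $\varphi\in D$, so it is empty by density. By (4), $A_i\models\bigvee D$. Hence $G_i$ meets $D$. ∎

Put $N_k=M_k[G_k]$ and $N=N_\Omega$. For every $k<\Omega$,
$$V_{\theta_k}^{M_k}\cup\{A_k,G_k\}\ \subseteq\ N\ \subseteq\ N_k.\tag{6}$$
The first inclusion follows from (2), (R2) and the fact that $\mathbb Q_k\in M_\Omega$. For the second, $N_k$ includes $M_\Omega$ and contains $A_\Omega$ by (R1), so it contains $G_\Omega$.

When $k$ is a successor, (F3) applies to the extension $M_k\subseteq N_k$. So $\kappa_k$ is supercompact in $N_k$, and the two models have the same cardinals and cofinalities $\ge\kappa_k$. Also, each $j_{ki}$ extends to an embedding $N_k\to M_i[G_k]$.

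## 5. The model $N$

Let $k<\Omega$. For $\alpha_k\le\beta\le\theta_k$, let $t_k(\beta)$ be the stage $i\ge k$ with $\alpha_i=j_{ki}(\beta)$. By (T) and Lemma 3, $t_k$ is a well-defined, strictly increasing function in $M_k$, and $t_k(\theta_k)=\Omega$. Put
$$f_k(\beta)=\kappa_{t_k(\beta)}.$$

**Lemma 5.** *Let $\beta\in(\alpha_k,\theta_k]$ be a limit cardinal of $M_k$.*

*(a) If $\mu\ge\beta$ is regular in $M_k$ and $k\le l\le t_k(\beta)$, then $j_{kl}$ is continuous at $\mu$.*

*(b) If $\beta=\theta_k$ or $\operatorname{cf}^{M_k}\beta<\kappa_k$, then $t_k$ and $f_k$ are continuous at $\beta$.*

*Proof.* (a) For $k\le l<t_k(\beta)$ we have $\alpha_l<j_{kl}(\beta)$, so $(\alpha_l^+)^{M_l}<j_{kl}(\mu)$. The extender used at stage $l$ has level $\alpha_l$, so $j_{l,l+1}$ is continuous at $j_{kl}(\mu)$. Continuity is preserved by compositions and direct limits, and (a) follows by induction on $l$.

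(b) Let $l=\sup\{t_k(\gamma):\alpha_k\le\gamma<\beta\}\le t_k(\beta)$. Then $\alpha_l\ge j_{kl}(\gamma)$ for all $\gamma<\beta$. In both cases $j_{kl}$ is continuous at $\beta$; when $\beta=\theta_k$, this is (a). Hence $\alpha_l\ge j_{kl}(\beta)$, and $l=t_k(\beta)$. The claim for $f_k$ follows because $i\mapsto\kappa_i$ is continuous. ∎

**Lemma 6.** *In $N$, every $\kappa_i$ with $i$ a limit is a strong limit cardinal, and $\kappa_\Omega$ is inaccessible.*

*Proof.* Let $k<\Omega$ be a successor. Then $\kappa_k$ is inaccessible in $N_k$, and hence in $N\subseteq N_k$. This gives the first claim.

By Lemma 5(b), $f_k$ maps $[\alpha_k,\theta_k)$ increasingly and cofinally into $\kappa_\Omega$. Therefore
$$\operatorname{cf}^N(\kappa_\Omega)\ge\operatorname{cf}^{N_k}(\kappa_\Omega)=\theta_k>\kappa_k .$$
Since these $\kappa_k$ are cofinal in $\kappa_\Omega$, it is regular in $N$. ∎

**Lemma 7.** *Suppose $i<\Omega$ and, in $M_i$, $\alpha_i$ is a cardinal of cofinality $<\kappa_i$. Then $\kappa_i$ is good in $N$.*

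*Proof.* The hypothesis implies that $i$ is a limit. Put
$$\nu=\kappa_i,\qquad \sigma_1=(\alpha_i^+)^{M_i},\qquad\sigma_2=(\alpha_i^{++})^{M_i}.$$
By (6), $N$ contains $A_i$ and includes $V_{\theta_i}^{M_i}$.

*The cardinal $\nu$ is singular in $N$.* The sequences in (R3) belong to $N$, are increasing, and are cofinal in $\nu$ and $\alpha_i$ respectively. So
$$\operatorname{cf}^N\nu=\operatorname{cf}^N\alpha_i\le\operatorname{cf}^{M_i}\alpha_i<\nu.$$
By Lemma 6, $\nu$ is also a strong limit in $N$.

*In $N$, $\sigma_1\le\nu^+$.* Let $\xi<\alpha_i$. For all large $k<i$, the ordinal $\xi$ is below $j_{ki}(\alpha_k)$ and in the range of $j_{ki}$. So $\alpha_i$ is the union of the rows of $A_i$. There are at most $\nu$ rows, and row $k$ has order type $\alpha_k<\nu$. Hence $|\alpha_i|=\nu$ in $N$. Since $V_{\theta_i}^{M_i}\subseteq N$, every ordinal below $\sigma_1$ has size at most $\nu$ in $N$.

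*In $N$, $\sigma_1=\nu^+$ and $2^\nu>\nu^+$.* For every large enough successor $k<i$, there is $\lambda_k$ with $j_{ki}(\lambda_k)=\alpha_i$. In $M_k$, $\lambda_k$ is a cardinal above $\alpha_k$ of cofinality $<\kappa_k$, and $t_k(\lambda_k)=i$. Lemma 5(a) gives
$$N_k\models\quad \operatorname{cf}\sigma_1=\lambda_k^+\ \text{ and }\ \operatorname{cf}\sigma_2=\lambda_k^{++}.$$

Since $N\subseteq N_k$, the $N$-cofinalities of $\sigma_1$ and $\sigma_2$ are distinct and exceed $\kappa_k$. This holds for cofinally many $k<i$, so both are at least $\nu$. As $\nu$ is singular in $N$, both exceed $\nu$. Therefore $\sigma_1=(\nu^+)^N$ and $\sigma_2\ge(\nu^{++})^N$.

Because $2^\kappa\ge\theta$, the model $M_i$ has an injection of $\sigma_2$ into $\mathcal P(\nu)$. This injection has rank below $\theta_i$, so it lies in $N$. Thus $2^\nu>\nu^+$ in $N$.

*$\mathrm{AP}_\nu$ fails in $N$.* Fix one $k$ as above and extend $j_{ki}$ to $j:N_k\to M_i[G_k]$. Every $x\in N_k$ of rank below $\theta_k$ has a name $\tau\in V^{M_k}_{\theta_k}$. Then $j(x)=j_{ki}(\tau)^{G_k}\in N$, because $N$ includes $V^{M_i}_{\theta_i}$ and contains $G_k$. Also, $j$ is continuous at $\lambda_k^+$ and sends it to $(\nu^+)^N$. Now apply Lemma 1 inside $N_k$ to $\kappa_k$, $\lambda_k$, $j$ and $N$. ∎

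**Lemma 8.** *In $N$, the set of good cardinals below $\kappa_\Omega$ is fat.*

*Proof.* Let $D\in N$ be club in $\kappa_\Omega$, and let $\eta<\kappa_\Omega$. Choose a successor $k<\Omega$ with $\eta<\kappa_k$. By (6), $D\in N_k$.

In $N_k$, $\theta_k$ is weakly inaccessible and $f_k$ maps $[\alpha_k,\theta_k)$ cofinally into $\kappa_\Omega$. So in $N_k$ we can choose an increasing continuous sequence $\langle\beta_\xi:\xi<\kappa_k\rangle$ of cardinals in $(\alpha_k,\theta_k)$ such that $D$ meets each interval $(f_k(\beta_\xi),f_k(\beta_{\xi+1}))$. Let $X$ consist of the $\beta_\xi$ indexed by the first $\eta+1$ nonzero limit ordinals $\xi$. Then $X$ is closed and has order type $\eta+1$.

Each $\beta\in X$ is a limit cardinal of cofinality $<\kappa_k$ in $N_k$, and hence in $M_k$. By Lemma 5(b), $f_k$ is continuous at $\beta$. Consequently $f_k[X]$ is a closed subset of $D$ of order type $\eta+1$. For $\beta\in X$ and $i=t_k(\beta)$, the ordinal $\alpha_i=j_{ki}(\beta)$ satisfies the hypothesis of Lemma 7. So every member of $f_k[X]$ is good in $N$.

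It remains to check that $f_k[X]\in N$. Extend $j_{k\Omega}$ to $j:N_k\to M_\Omega[G_k]\subseteq N$. Since $|X|<\kappa_k$ in $N_k$, we have $j[X]=j(X)\in N$. If $i=t_k(\beta)$, then $j(\beta)=j_{i\Omega}(\alpha_i)$, and the map $i\mapsto j_{i\Omega}(\alpha_i)$ is injective. Therefore
$$f_k[X]=\{\kappa_i: i<\Omega,\ j_{i\Omega}(\alpha_i)\in j[X]\},$$
which belongs to $N$ by (R3). ∎

## 6. Proof of the Theorem

By Lemma 4, $N$ is a generic extension of $M_\Omega$ by the poset $\mathbb Q_\Omega=j_{0\Omega}(\mathbb P_\theta)$. By Lemmas 6 and 8, some condition of this poset forces over $M_\Omega$ that $j_{0\Omega}(\kappa)$ is inaccessible and that the good cardinals below it form a fat set.

By the elementarity of $j_{0\Omega}$, some condition of $\mathbb P_\theta$ forces over $V$ that $\kappa$ is inaccessible and that the set $S$ of good cardinals below $\kappa$ is fat. Force below this condition, and then use (F4) to add a club of $\kappa$ contained in $S$.

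The last forcing adds no sequences of ordinals of length $<\kappa$, so it keeps $\kappa$ inaccessible and does not change $V_\kappa$. Whether a cardinal $\nu<\kappa$ is good depends only on $V_\kappa$. Hence every $\nu$ in the new club is a singular strong limit cardinal at which SCH, $\mathrm{AP}_\nu$ and $\square^*_\nu$ all fail. ∎
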